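\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{ThmFG}{Theorem \ref{thm:fg}}
\newtheorem*{ThmAn}{Theorem \ref{thm:analytic}}
\newtheorem*{ThmUn}{Theorem \ref{thm:undecidable}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Open Problem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bU}{\mathbf U}
\newcommand{\bE}{\mathbf E}
\newcommand{\into}{\hookrightarrow}
\newcommand{\qlt}{\preccurlyeq}
\newcommand{\Sg}{\operatorname{Sg}}

\title{Universal Quasi-Orders of Subgroups of Thompson's Group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bleak, Brin, and Moore conjectured that the finitely generated subgroups of Thompson's group $F$ are well-quasi-ordered by embeddability. As Williams did for arbitrary finitely generated groups, we study this quasi-order by coding trees into groups.

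Our main result is that every countable quasi-order is realized by finitely generated subgroups of $F$, and even of $(\Z\wr\Z)^5$. So the conjecture is false: there are both infinite antichains and infinite descending chains. The same construction shows that embeddability of arbitrary subgroups of $F$ is a universal analytic quasi-order.

Finally, we find a finitely generated $H\leq F$ such that no algorithm decides whether a given finitely generated subgroup of $F$ contains a copy of $H$.
\end{abstract}

\maketitle

\section{Introduction}

Thompson's group $F$ consists of the increasing piecewise linear homeomorphisms of $[0,1]$ with finitely many breakpoints, all dyadic, and with slopes that are powers of $2$ (see \cite{CFP}). We write $G\into H$ if the group $G$ is isomorphic to a subgroup of $H$. This paper is about the quasi-order $\into$ on the subgroups of $F$.

\begin{definition}\hfill

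a) An \emph{embedding} of a quasi-order $(P,\leq)$ into a quasi-order $(P',\leq')$ is a map $f\colon P\to P'$ such that $p\leq q\Leftrightarrow f(p)\leq' f(q)$.

b) A \emph{well-quasi-order} is a quasi-order with no infinite antichain and no infinite strictly descending chain.

c) An analytic quasi-order on a Polish space is \emph{universal} if every analytic quasi-order on a Polish space embeds into it by a Borel map.
\end{definition}

The subgroups of $F$ are severely constrained. There are no nonabelian free subgroups \cite{BS}, abelian subgroups are free abelian \cite{GS}, and the solvable subgroups are those which embed into certain explicit groups built from $\Z$ by direct sums and wreath products \cite{Bl}. In \cite{BBM}, Bleak, Brin, and Moore found a family of finitely generated subgroups of $F$ which is well-ordered by $\into$ in type $\varepsilon_0+1$, as well as a pair of incomparable finitely generated subgroups. They conjectured that $\into$ is a well-quasi-order on the finitely generated subgroups of $F$. As far as we know, neither half of this conjecture had been settled. We show that both halves fail, already inside one metabelian subgroup of $F$.

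\begin{ThmFG}
Every countable quasi-order embeds into the embeddability relation on the finitely generated subgroups of $(\Z\wr\Z)^5$, and hence on those of $F$.
\end{ThmFG}

Since $F$ has only countably many finitely generated subgroups, no larger class of quasi-orders can be realized. For arbitrary subgroups the natural setting is the Polish space $\Sg(F)\subseteq 2^F$ of subgroups of $F$. Embeddability is a universal analytic quasi-order for countable groups by Williams \cite{W}, and for torsion-free abelian groups by Calderoni and Thomas \cite{CT}. Neither construction can be carried out in $F$, but the conclusion still holds there.

\begin{ThmAn}
Embeddability on $\Sg(F)$ is a universal analytic quasi-order, even when restricted to metabelian subgroups.
\end{ThmAn}

One can decide whether a finite subset of $F$ generates a solvable group, and if so compute its derived length \cite{BBH}. Embeddability behaves differently.

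\begin{ThmUn}
There is a finitely generated metabelian subgroup $H\leq F$ such that no algorithm decides, given a finite set $A\subseteq F$, whether $H\into\langle A\rangle$.
\end{ThmUn}

The strategy resembles that of Williams \cite{W}, who proved that embeddability of finitely generated groups is a universal countable Borel quasi-order. He starts from a universal quasi-order on binary trees and records a tree in the relations of a group with distinguished generators $x,y$. He then shows that any embedding between two such groups is essentially one of a known family of substitutions in $x$ and $y$, so that the trees can be compared by reading off the relations. His rigidity argument uses small cancellation and torsion, which are unavailable in $F$. We use centralizers and cross-ratios instead, and our substitutions are $x\mapsto x^N$, $y\mapsto y^N$. The tree is stored in a central section of the group, with its root at the commutator $[x,y]$. To store it we use the classical coding of linear maps by five subspaces (see Brenner \cite{Br}).

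In section \ref{sec:trees} we introduce the quasi-order on finite trees that we need. Section \ref{sec:groups} constructs the groups, and section \ref{sec:embeddings} analyzes the embeddings between them. Sections \ref{sec:analytic} and \ref{sec:fg} treat arbitrary and finitely generated subgroups of $F$, respectively, and section \ref{sec:undecidable} contains the undecidability result.

\section{A quasi-order on finite trees}\label{sec:trees}

We describe a finite binary tree by its set of leaves.

\begin{definition}
A \emph{code} is a finite nonempty set $S\subseteq 2^{<\N}$ of nonempty words, none of which is an initial segment of another. Let $T_S$ be the tree of proper initial segments of words in $S$, and let $J_S$ be the set of words having an initial segment in $S$. We write $S\qlt S'$ if $S\subseteq J_{S'}$.
\end{definition}

Thus $\qlt$ is inclusion between finitely generated right ideals of the free monoid on two letters. The following result is due to Hubi\v cka and Ne\v set\v ril (see \cite{HN}). We include a proof.

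\begin{theorem}\label{thm:codes}
Every countable quasi-order embeds into $\qlt$.
\end{theorem}
\begin{proof}
List the elements of the quasi-order as $p_0,p_1,\ldots$, allowing repetitions. Call $w\in2^{<\N}$ \emph{consistent} if, for $i,k<|w|$, the conditions $w(i)=1$ and $p_i\leq p_k$ imply $w(k)=1$. Let $A_n$ be the set of consistent words $w$ whose last position $k$ satisfies
\[k\leq n,\qquad w(k)=1,\qquad p_k\leq p_n.\]
The word $w_n$ of length $n+1$ defined by $w_n(i)=1\Leftrightarrow p_n\leq p_i$ belongs to $A_n$. Let $S_n$ be the code consisting of the words in $A_n$ with no proper initial segment in $A_n$.

Suppose that $p_m\leq p_n$, and let $w\in A_m$ have last position $k$. Then $p_k\leq p_n$. If $k\leq n$, then $w\in A_n$. If $k>n$, then $w(n)=1$ by consistency, so $w\restriction(n+1)\in A_n$. Hence $S_m\qlt S_n$.

Conversely, if $S_m\qlt S_n$, then $w_m$ has an initial segment in $A_n$. If $k$ is its last position, then $p_m\leq p_k\leq p_n$.
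\end{proof}

\section{Groups from wreath products}\label{sec:groups}

For an abelian group $V$, we write the elements of $V\wr\Z=V[t^{\pm1}]\rtimes\langle t\rangle$ as pairs, with $(f,t^m)(g,t^n)=(f+t^mg,t^{m+n})$. The base group is written additively. With the convention $[a,b]=aba^{-1}b^{-1}$, we have
\begin{equation}\label{eq:comm}
[(f,t^m),(g,t^n)]=(1-t^n)f+(t^m-1)g.
\end{equation}
The next lemma is well known.

\begin{lemma}\label{lem:inF}
If $V_1,\ldots,V_k$ are countable free abelian groups, then $\prod_i(V_i\wr\Z)$ embeds into $F$. If the $V_i$ have finite rank, it embeds into $(\Z\wr\Z)^k$.
\end{lemma}
\begin{proof}
The elements of $F$ supported in an interval with dyadic endpoints form a copy of $F$. Using disjoint intervals, we see that $F$ contains $F^k$ and a free abelian group of infinite rank. Choose $g\in F$ with $g(c)>c$ for all $c\in(0,1)$. The translates of the interval $(\frac12,g(\frac12))$ under $\langle g\rangle$ are disjoint, so if $V\leq F$ is supported in this interval, then $\langle V,g\rangle\cong V\wr\Z$. For the last assertion, note that $\Z^r\wr\Z$ is isomorphic to the subgroup $\Z[t^{\pm1}]\rtimes\langle t^r\rangle$ of $\Z\wr\Z$.
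\end{proof}

Fix $d\geq0$. Only the case $d=0$ is needed before section \ref{sec:undecidable}. For $0\leq j\leq d$ let $I_j=\{j\}\times\{1,\ldots,5\}$, and let $I=\bigcup_jI_j$. We call the sets $I_j$ \emph{blocks}. To the five indices $i\in I_j$ we assign, in order, the numbers
\[r_i=0,\ 1,\ 2,\ 3,\ 10+j.\]
Let $Q=\bigoplus_{j=0}^d\Z^2$. For $i\in I_j$ define $\lambda_i\colon Q\to\Z$ by $\lambda_i(q)=m+2r_in$, where $(m,n)$ is the $j$th component of $q$. The $\lambda_i$ are surjective, no two are proportional, and they span $\operatorname{Hom}(Q,\mathbb Q)$.

\begin{lemma}\label{lem:rigid}
Let $\varphi\colon Q\to Q$ be a homomorphism and let $\sigma$ be a permutation of $I$. Suppose that $\lambda_{\sigma(i)}\varphi$ is a nonzero multiple of $\lambda_i$ for each $i$. Then $\sigma$ is the identity, and for each $j$ the map $\varphi$ is multiplication by a nonzero integer $N_j$ on the $j$th summand of $Q$.
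\end{lemma}
\begin{proof}
The dual of $\varphi$ is an automorphism of $\operatorname{Hom}(Q,\mathbb Q)$, since its image contains every $\lambda_i$. Three distinct $\lambda_i$ are linearly dependent exactly when their indices lie in one block. So $\sigma$ takes blocks to blocks, and it preserves the cross-ratios of the numbers $r_i$ within a block.

For $a<b<c<e$, let $\kappa$ be the smaller of $\frac{(b-a)(e-c)}{(e-a)(c-b)}$ and its reciprocal. Then $-\kappa$ is the only cross-ratio of these four points lying in $[-1,0)$, so $\kappa$ is a projective invariant of the unordered set. Let $n\geq10$. If we delete from $\{0,1,2,3,n\}$ the point $n,2,1,0,3$, respectively, the values of $\kappa$ are
\[\frac13<\frac{n-3}{2n}<\frac{n}{2n-6}<\frac{n-3}{n-1}<\frac{n-2}{n}.\]
The largest value determines $n$, so $\sigma$ preserves each block. The five values are distinct, so $\sigma$ fixes each index.

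It follows that the dual of $\varphi$ has five eigenlines in the plane spanned by $\{\lambda_i\mid i\in I_j\}$. It is therefore a nonzero scalar on each of these planes.
\end{proof}

\begin{definition}
A \emph{system} $\bU$ consists of a countable abelian group $U$ together with
\begin{itemize}
\item surjective homomorphisms $\pi_i\colon U\to V_i$ for $i\in I$, where each $V_i$ is a nonzero free abelian group and $\bigcap_i\ker\pi_i=0$;
\item elements $u_j\in U$ for $0\leq j\leq d$, with $\pi_i(u_j)=0$ whenever $i\notin I_j$;
\item elements $z_i\in V_i$ for $i\in I$.
\end{itemize}
\end{definition}

Given a system, let $W=\prod_{i\in I}(V_i\wr\Z)$, with base group $B=\bigoplus_iV_i[t^{\pm1}]$. For $m\in B$ we write $m_i$ for the $i$th coordinate of $m$, which we also view as an element of $B$. For $\xi\in U$, let $\pi(\xi)\in B$ have the constant polynomials $\pi_i(\xi)$ as its coordinates. Set
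\[K=(t-1)^2B,\qquad M=(t-1)\pi(U)+K.\]
The map $D\colon M\to U$ which sends $(t-1)\pi(\xi)+K$ to $\xi$ is a surjective homomorphism with kernel $K$. Both $K$ and $M$ are normal in $W$, and $M/K$ is central in $W/K$.

For each $j$, let $x_j,y_j\in W$ be trivial in the coordinates outside $I_j$, and for $i\in I_j$ let their $i$th coordinates be
\[(0,t)\qquad\text{and}\qquad\bigl(t^{r_i}(\pi_i(u_j)+(t-1)z_i),\,t^{2r_i}\bigr),\]
respectively.

\begin{definition}
$G(\bU)$ is the subgroup of $W$ generated by $M$ and all of the $x_j$ and $y_j$.
\end{definition}

We record some facts about $G=G(\bU)$. It is metabelian, and it embeds into $F$ by Lemma \ref{lem:inF}. Generators from different blocks commute, and by \eqref{eq:comm},
\begin{equation}\label{eq:root}
[x_j,y_j]\in M,\qquad D([x_j,y_j])=u_j.
\end{equation}
So $G/M$ is abelian. The images of the $x_j,y_j$ in $W/B$ are independent, so we may identify $G/M$ with $Q$, taking $x_j,y_j$ to the standard basis of the $j$th summand. We then regard each $\lambda_i$ as a homomorphism on $G$.

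Conjugation by $g\in G$ multiplies the $i$th coordinate of $B$ by $t^{\lambda_i(g)}$. Since $V_i[t^{\pm1}]$ is a free $\Z[t^{\pm1}]$-module, we have, for $m\in M$,
\begin{equation}\label{eq:cent}
g\text{ commutes with }m\iff\lambda_i(g)=0\text{ for all $i$ with }m_i\neq0.
\end{equation}

If $U$ is finitely generated, then so is $G$. Indeed, $G$ is generated by the $x_j$ and $y_j$, the elements $(t-1)\pi(\xi)$ with $\xi$ in a generating set of $U$, and the elements $(t-1)^2v$ with $v$ in a basis of some $V_i$.

\section{Embeddings between the groups}\label{sec:embeddings}

Let $\bU$ and $\bU'$ be systems with the same $d$. We use primes for the objects associated with $\bU'$. Throughout this section, when an index $i$ is under discussion, $j$ denotes the number of its block. The first lemma builds embeddings which are the substitutions $x_j\mapsto (x_j')^{N_j}$, $y_j\mapsto (y_j')^{N_j}$ modulo $K'$.

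\begin{lemma}\label{lem:build}
Suppose there are positive integers $N_j$ and homomorphisms $\rho\colon U\to U'$ and $\tau_i\colon V_i\to V_i'$ such that, for all $i$,
\[\pi_i'\rho=N_j\tau_i\pi_i,\qquad\rho(u_j)=N_j^2u_j',\qquad\tau_i(z_i)=z_i'.\]
Suppose also that for each $i$, either $\tau_i$ is injective or $V_i$ embeds into $(V_i')^{N_j-1}$. Then $G(\bU)\into G(\bU')$.
\end{lemma}
\begin{proof}
Fix $i$, and write $N=N_j$ and $r=r_i$. Choose $\iota_1,\ldots,\iota_{N-1}\colon V_i\to V_i'$ so that $(\tau_i,\iota_1,\ldots,\iota_{N-1})$ is injective. Applying these maps to the coefficients of polynomials, define $\theta_i\colon V_i\wr\Z\to V_i'\wr\Z$ by
\[\theta_i(f,t^n)=\Bigl(\tau_if(t^N)+(t^N-1)^2\sum_{k=1}^{N-1}t^k\,\iota_kf(t^N),\ t^{Nn}\Bigr).\]
On the base group this map is additive and turns multiplication by $t$ into multiplication by $t^N$, so it is a homomorphism. The $N$ summands have their exponents in different residue classes modulo $N$, so it is injective. Let $\theta\colon W\to W'$ be the product of the $\theta_i$. We must check that it takes $G(\bU)$ into $G(\bU')$.

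All congruences below are modulo $(t-1)^2$. Clearly $\theta(K)\subseteq K'$ and $\theta(x_j)=(x_j')^{N_j}$. For $\xi\in U$, the $i$th coordinate of $\theta((t-1)\pi(\xi))$ is congruent to
\[N(t-1)\tau_i\pi_i(\xi)=(t-1)\pi_i'(\rho\xi).\]
Hence $\theta(M)\subseteq M'$.

Finally, put $v=\pi_i'(u_j')$. The hypotheses give $\tau_i\pi_i(u_j)=Nv$. The $i$th coordinates of $\theta(y_j)$ and $(y_j')^N$ both have second entry $t^{2Nr}$. Their first entries are congruent, respectively, to
\[t^{Nr}\bigl(Nv+(t^N-1)z_i'\bigr)\quad\text{and}\quad\bigl(t^r+t^{3r}+\cdots+t^{(2N-1)r}\bigr)\bigl(v+(t-1)z_i'\bigr).\]
Each of these is congruent to $Nv+(t-1)(N^2rv+Nz_i')$. Thus $\theta(y_j)\in K'(y_j')^{N_j}$.
\end{proof}

The next lemma recovers similar data from an arbitrary embedding.

\begin{lemma}\label{lem:read}
If $G(\bU)\into G(\bU')$, then there are nonzero integers $N_j$, homomorphisms $\rho\colon U\to U'$ and $\rho_i\colon V_i\to V_i'$, and elements $\alpha_j,\beta_j\in U'$ such that
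\begin{enumerate}
\item[(i)] $\pi_i'\rho=\rho_i\pi_i$ for all $i$;
\item[(ii)] $\rho(u_j)=N_j^2u_j'$ for all $j$;
\item[(iii)] $\rho_i(z_i)=N_jz_i'+\pi_i'(\beta_j-2r_i\alpha_j)$ whenever $i\in I_j$ and $\pi_i(u_j)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta\colon G\to G'$ be an embedding. We first determine its effect on $Q$. Fix $i$ and a nonzero $v\in V_i$. The element $m=(t-1)^3v=[x_j,(t-1)^2v]$ is a commutator, so $\theta(m)\in M'$. Since $\theta$ is injective, $g$ commutes with $m$ exactly when $\theta(g)$ commutes with $\theta(m)$. By \eqref{eq:cent},
\[\ker\lambda_i=\bigcap\{\ker(\lambda_k\theta)\mid k\in I,\ \theta(m)_k\neq0\}.\]
As $\lambda_i\neq0$, there is an index $k=\sigma(i)$ such that $\lambda_k\theta$ is nonzero and vanishes on $\ker\lambda_i$. Then $\lambda_{\sigma(i)}\theta$ is a nonzero multiple of $\lambda_i$.

No two of the $\lambda_i$ are proportional, so $\sigma$ is injective, and hence is a permutation of $I$. In particular every $\lambda_k\theta$ vanishes on $M$. This means that $\theta(M)\subseteq M'$, so $\theta$ induces an endomorphism of $Q$. By Lemma \ref{lem:rigid}, there are nonzero integers $N_j$ and elements $a_j,b_j\in M'$ with
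\begin{equation}\label{eq:subst}
\theta(x_j)=a_j(x_j')^{N_j},\qquad\theta(y_j)=b_j(y_j')^{N_j}.
\end{equation}

Next we show that $\theta$ respects the coordinates of $M$. If $m\in M$ is supported in coordinate $i$, then $\theta(m)$ is centralized by $\theta(\ker\lambda_i)$. The image of this group in $Q$ has finite index in the kernel of $\lambda_i$, so no $\lambda_k$ with $k\neq i$ vanishes on it. By \eqref{eq:cent}, $\theta(m)$ is also supported in coordinate $i$.

Now let $m\in M$ be arbitrary. We have $[x_j,m]=\sum_{i\in I_j}(t-1)m_i$, and each summand lies in $K$. Applying $\theta$ and comparing coordinates gives
\begin{equation}\label{eq:coord}
\theta\bigl((t-1)m_i\bigr)=(t^{N_j}-1)\,\theta(m)_i.
\end{equation}
This has two consequences. First, $m_i=0$ implies $\theta(m)_i=0$. Second, $\theta(K)\subseteq K'$. Indeed, the right side of \eqref{eq:coord} lies in $K'$, and the elements $(t-1)m_i$ generate $K$ because the $\pi_i$ are surjective.

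So there is a homomorphism $\rho\colon U\to U'$ with $D'\theta=\rho D$ on $M$. If $\pi_i(\xi)=0$, then applying the first consequence to $m=(t-1)\pi(\xi)$ gives $\pi_i'\rho(\xi)=0$. This yields the maps $\rho_i$ in (i).

In $G'/K'$ the subgroup $M'/K'$ is central and contains all commutators. Hence \eqref{eq:subst} implies that $\theta([x_j,y_j])$ and $[x_j',y_j']^{N_j^2}$ agree modulo $K'$. By \eqref{eq:root}, this is (ii).

For (iii), let $\alpha_j=D'(a_j)$ and $\beta_j=D'(b_j)$. Suppose that $i\in I_j$ and $\pi_i(u_j)=0$, and write $N=N_j$ and $r=r_i$. By (i) and (ii), $\pi_i'(u_j')=0$ as well. Let $m=[x_j,y_j]$. We compute $\theta(m)_i$ modulo $(t-1)^3$ in two ways.

Choose $\xi$ with $\pi_i(\xi)=z_i$, and let $n=(t-1)t^r\pi(\xi)\in M$. Then $m_i=(t-1)n_i$ lies in $K$, and $m-m_i$ has zero $i$th coordinate. So \eqref{eq:coord} gives
\[\theta(m)_i=\theta(m_i)=(t^N-1)\,\theta(n)_i\equiv N(t-1)^2\rho_i(z_i).\]
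On the other hand, the $i$th coordinates of $\theta(x_j)$ and $\theta(y_j)$ are $(f,t^N)$ and $(g,t^{2Nr})$, where
\[f\equiv(t-1)\pi_i'(\alpha_j),\qquad g\equiv(t-1)\bigl(\pi_i'(\beta_j)+Nz_i'\bigr)\pmod{(t-1)^2}.\]
So \eqref{eq:comm} gives
\[\theta(m)_i\equiv N(t-1)^2\bigl(Nz_i'+\pi_i'(\beta_j)-2r\pi_i'(\alpha_j)\bigr).\]
Comparing the two expressions proves (iii).
\end{proof}

We now specialize to the systems that will carry trees.

\begin{definition}
A \emph{birelation} $\bE=(E,R_0,R_1,e)$ consists of a nonzero countable free abelian group $E$, an element $e\in E$, and subgroups $R_0,R_1\leq E^2$ such that each $E^2/R_\epsilon$ is nonzero and free abelian. A \emph{morphism of degree $c$} from $\bE$ to $\bE'$ is a homomorphism $h\colon E\to E'$ with $h(e)=ce'$ and $(h\times h)(R_\epsilon)\subseteq R_\epsilon'$ for $\epsilon=0,1$.
\end{definition}

In our examples each $R_\epsilon$, possibly after exchanging the two factors of $E^2$, is the graph of a homomorphism $E_\epsilon\to E$, where $E_\epsilon$ is spanned by part of a basis of $E$. Then
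\begin{equation}\label{eq:graph}
E^2/R_\epsilon\cong(E/E_\epsilon)\oplus E,
\end{equation}
so the condition on the quotients holds.

A birelation determines a system with $d=0$. Let $U=E^2$, and let the $\pi_i$ be the quotient maps by the five subgroups
\[E\oplus0,\qquad0\oplus E,\qquad\{(v,v)\mid v\in E\},\qquad R_0,\qquad R_1.\]
Let $u_0=(e,0)$, and let all $z_i$ be $0$. We write $G(\bE)$ for the resulting group.

\begin{cor}\label{cor:birel}
Let $\bE$ and $\bE'$ be birelations.

a) If $G(\bE)\into G(\bE')$, then there is a morphism $\bE\to\bE'$ of nonzero degree.

b) Suppose that $E$ has finite rank, or that every $V_i'$ has infinite rank. If there is a morphism $\bE\to\bE'$ of degree $1$, then $G(\bE)\into G(\bE')$.
\end{cor}
\begin{proof}
For a), the map $\rho$ of Lemma \ref{lem:read} takes each of the five subgroups into the corresponding subgroup of $(E')^2$. The first three force $\rho=h\times h$ for some $h\colon E\to E'$. Then $h$ is a morphism of degree $N_0^2$.

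For b), let $h$ have degree $1$, and let $h_i\colon V_i\to V_i'$ be induced by $h\times h$. Choose $N$ so that $V_i$ embeds into $(V_i')^{N-1}$ for every $i$. Now apply Lemma \ref{lem:build} with $N_0=N$, $\rho=N^2(h\times h)$, and $\tau_i=Nh_i$.
\end{proof}

\section{Embeddability of arbitrary subgroups}\label{sec:analytic}

\begin{theorem}\label{thm:analytic}
Embeddability on $\Sg(F)$ is a universal analytic quasi-order, even when restricted to metabelian subgroups.
\end{theorem}

The relation is clearly analytic. For universality we use the following theorem of Louveau and Rosendal. For trees $S,T$ on $2\times\N$, write $S\leq_{\max}T$ if there is a map $f\colon\N^{<\N}\to\N^{<\N}$, preserving lengths and initial segments, such that $(w,s)\in S$ implies $(w,f(s))\in T$.

\begin{theorem}[{\cite[\S2]{LR}}]
The quasi-order $\leq_{\max}$ is a universal analytic quasi-order.
\end{theorem}

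By a \emph{labelled tree} we mean a countable rooted tree in which each edge is labelled $0$ or $1$. A \emph{homomorphism} of labelled trees takes the root to the root, and takes each $\epsilon$-child of a vertex to an $\epsilon$-child of its image. Given a labelled tree $X$, define a birelation $\bE_X$ as follows. The group $E$ has a basis $\{e_v\mid v\in X\}$, and $e$ is the basis element at the root. The subgroup $R_\epsilon$ is spanned by the pairs $(e_v,e_{v'})$ in which $v'$ is an $\epsilon$-child of $v$. Since a child determines its parent, \eqref{eq:graph} applies.

\begin{lemma}\label{lem:labelled}
Let $X$ and $Y$ be infinite labelled trees. Then $G(\bE_X)\into G(\bE_Y)$ if and only if there is a homomorphism $X\to Y$.
\end{lemma}
\begin{proof}
A homomorphism induces a morphism $\bE_X\to\bE_Y$ of degree $1$. By \eqref{eq:graph} the rank condition in Corollary \ref{cor:birel} holds, so we obtain an embedding.

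Conversely, an embedding gives a morphism $h$ of nonzero degree. We recursively define a homomorphism $f\colon X\to Y$ such that $e_{f(v)}$ has a nonzero coefficient in $h(e_v)$. Send the root to the root. Suppose that $f(v)$ is defined and $v'$ is an $\epsilon$-child of $v$. Since $(h(e_v),h(e_{v'}))\in R_\epsilon'$, we can write
\[h(e_{v'})=\sum_yc_ye_y,\qquad h(e_v)=\sum_yc_ye_{\operatorname{parent}(y)},\]
where $y$ ranges over the vertices of $Y$ which are $\epsilon$-children. Some $y$ with $c_y\neq0$ must have parent $f(v)$, and we set $f(v')=y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
Fix an injection $w\mapsto\#w$ from $2^{<\N}$ to the positive integers. Given a tree $T$ on $2\times\N$, build a labelled tree $X_T$ as follows. Start with $\N^{<\N}$, with every edge labelled $0$. For each $(w,s)\in T$, attach to $s$ a new path with labels $1^{\#w}0$.

A witness to $S\leq_{\max}T$ extends to a homomorphism $X_S\to X_T$. Conversely, a homomorphism preserves $\N^{<\N}$, which is the set of vertices reached from the root by edges labelled $0$. It must take the path for $(w,s)$ to a path with the same labels starting at the image of $s$. So it restricts to a witness to $S\leq_{\max}T$. By Lemma \ref{lem:labelled},
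\[S\leq_{\max}T\iff G(\bE_{X_S})\into G(\bE_{X_T}).\]

It remains to place these groups in $F$ in a Borel way. Let $X_*$ be the labelled tree associated with the full tree on $2\times\N$, and fix an embedding of $G(\bE_{X_*})$ into $F$. Let $X$ be a subtree of $X_*$ containing the root. Each of the five subgroups for $X$ is the intersection of the corresponding subgroup for $X_*$ with the group $E^2$ for $X$. So each $V_i$ for $X$ is naturally a subgroup of the $V_i$ for $X_*$, and $G(\bE_X)$ is naturally a subgroup of $G(\bE_{X_*})$. Moreover, $G(\bE_X)$ is the union of the groups $G(\bE_Y)$ over the finite subtrees $Y\subseteq X$ containing the root. Hence for each $g\in F$ the set $\{T\mid g\in G(\bE_{X_T})\}$ is open, and the map $T\mapsto G(\bE_{X_T})$ is Borel.
\end{proof}

\section{Embeddability of finitely generated subgroups}\label{sec:fg}

We now come to the main result.

\begin{theorem}\label{thm:fg}
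Every countable quasi-order embeds into the embeddability relation on the finitely generated subgroups of $(\Z\wr\Z)^5$, and hence on those of $F$.
\end{theorem}

Finite labelled trees are not enough here, because homomorphisms between them cannot decrease height. We add relations which set the leaves equal to zero. A branch may then be mapped to a shorter one.

Given a code $S$, let $E$ be free abelian with basis $\{e_w\mid w\in T_S\}$, and put
\[e_w=0\qquad\text{for }w\in J_S.\]
Let $R_\epsilon$ be spanned by the pairs $(e_w,e_{w\epsilon})$ with $w\in T_S$ and $w\epsilon\in T_S\cup S$, and let $e=e_\emptyset$. Again \eqref{eq:graph} applies, so this is a birelation $\bE_S$. The group $G_S=G(\bE_S)$ is finitely generated, and it embeds into $(\Z\wr\Z)^5$ by Lemma \ref{lem:inF}.

\begin{lemma}\label{lem:forward}
If $S\qlt S'$, then $G_S\into G_{S'}$.
\end{lemma}
\begin{proof}
Every word of $S$ lies in $J_{S'}$, so every word of $T_S\cup S$ lies in $T_{S'}\cup J_{S'}$. We may therefore define $h(e_w)=e_w'$ for $w\in T_S$. This formula also holds for $w\in S$, where both sides are $0$.

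Consider a generator $(e_w,e_{w\epsilon})$ of $R_\epsilon$. If $w\in J_{S'}$, its image is $(0,0)$. Otherwise $w\in T_{S'}$ and $w\epsilon\in T_{S'}\cup S'$, so its image is a generator of $R_\epsilon'$. Thus $h$ is a morphism of degree $1$, and Corollary \ref{cor:birel} applies.
\end{proof}

\begin{lemma}\label{lem:backward}
If $G_S\into G_{S'}$, then $S\qlt S'$.
\end{lemma}
\begin{proof}
By Corollary \ref{cor:birel}, there is a morphism $h\colon\bE_S\to\bE_{S'}$ of some degree $c\neq0$. Suppose that some $s\in S$ has no initial segment in $S'$. We show by induction that every initial segment $w$ of $s$ satisfies $w\in T_{S'}$ and $h(e_w)=ce_w'$.

This holds for the empty word. Suppose it holds for $w$, and let $w\epsilon$ be an initial segment of $s$. Then $(ce_w',h(e_{w\epsilon}))\in R_\epsilon'$. The first entries of the generators of $R_\epsilon'$ are distinct basis elements. So $w\epsilon\in T_{S'}\cup S'$ and $h(e_{w\epsilon})=ce_{w\epsilon}'$. Since $w\epsilon\notin S'$, the induction continues.

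Taking $w=s$ gives $0=h(e_s)=ce_s'\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fg}]
By Lemmas \ref{lem:forward} and \ref{lem:backward}, the map $S\mapsto G_S$ is an embedding of quasi-orders. Compose it with the embedding given by Theorem \ref{thm:codes}.
\end{proof}

\begin{cor}
The finitely generated subgroups of $F$ are not well-quasi-ordered by embeddability. Explicitly, for $n\geq1$ the groups $G_{\{0^n\}}$ form a strictly descending chain, and the groups $G_{\{0^n1\}}$ form an antichain.
\end{cor}

\section{Deciding embeddability}\label{sec:undecidable}

With several blocks, conditions (ii) and (iii) of Lemma \ref{lem:read} let us impose linear equations on the integers $N_j$ and their squares. This is enough to encode Hilbert's tenth problem. Reductions of this problem to questions about homomorphisms of nilpotent groups go back to Roman'kov \cite{R}.

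\begin{theorem}\label{thm:undecidable}
There is a finitely generated metabelian subgroup $H\leq F$ such that no algorithm decides, given a finite set $A\subseteq F$, whether $H\into\langle A\rangle$.
\end{theorem}

Fix $d\geq1$, and let $U$ be free abelian with basis $u_j,v_j,w_j$ for $1\leq j\leq d$. Write $u_j^*,v_j^*,w_j^*$ for the dual basis. For $j\geq1$, let the five maps $\pi_i\colon U\to\Z$ with $i\in I_j$ be, in order,
\[w_j^*,\qquad w_j^*,\qquad w_j^*,\qquad u_j^*+v_j^*,\qquad u_j^*.\]
Put $s=\sum_j(v_j+w_j)$. For all five $i\in I_0$, let $\pi_i$ be the quotient map
\[p\colon U\to V=U/\langle u_1,\ldots,u_d,s\rangle.\]
Let $u_0=0$. Let $z_{(j,1)}=1$ for $j\geq1$, and let all other $z_i$ be $0$. This defines a system $\bU$, which depends only on $d$.

Now let $L$ be a direct summand of $\langle v_1,w_1,\ldots,v_d,w_d\rangle$. We define a second system $\bU_L$ on the group $U'=U\oplus V$. For $i\notin I_0$, let $\pi_i'(\xi,\eta)=\pi_i(\xi)$. For $i\in I_0$, let $\pi_i'$ be the quotient map
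\[p'\colon U'\to\bigl(U/(\langle u_1,\ldots,u_d\rangle+L)\bigr)\oplus V.\]
Finally, let $u_j'=(u_j,0)$, let $z_{(j,1)}'=1$ for $j\geq1$, and let all other $z_i'$ be $0$.

\begin{lemma}\label{lem:dioph}
Consider the condition
\begin{equation}\label{eq:L}
\sum_{j=1}^d(N_j^2v_j+N_jw_j)\in L.
\end{equation}
If it has a solution in positive integers, then $G(\bU)\into G(\bU_L)$. If $G(\bU)\into G(\bU_L)$, then it has a solution in nonzero integers.
\end{lemma}
\begin{proof}
Given a positive solution, define $\Delta\colon U\to U$ by
\[\Delta u_j=N_j^2u_j,\qquad\Delta v_j=N_j^2v_j,\qquad\Delta w_j=N_jw_j,\]
and put $\rho(\xi)=(\Delta\xi,p(\xi))$. For $j\geq1$, let $\tau_i$ be multiplication by $1$ on the first three indices of $I_j$, and by $N_j$ on the last two. Set $N_0=1$. By \eqref{eq:L}, the map $p'\rho$ vanishes on $\ker p$, so $p'\rho=\tau p$ for some homomorphism $\tau$. The second component of $\tau$ is the identity of $V$, so $\tau$ is injective. Let $\tau_i=\tau$ for $i\in I_0$. All the hypotheses of Lemma \ref{lem:build} now hold.

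Conversely, suppose there is an embedding, and take the data given by Lemma \ref{lem:read}. For $j\geq1$ and $i\in I_j$, the map $\rho_i$ is multiplication by an integer. Evaluating (i) at $u_j$ and using (ii) gives $\rho_{(j,4)}=\rho_{(j,5)}=N_j^2$. Let $a$ and $b$ be the $w_j$-coefficients of $\alpha_j$ and $\beta_j$. Condition (iii) for the first three indices of $I_j$ reads
\[\rho_{(j,1)}=N_j+b,\qquad0=b-2a,\qquad0=b-4a.\]
Hence $\rho_{(j,1)}=N_j$.

Write $\rho(s)=(\xi,\eta)$. By (i), we have $u_j^*(\xi)=0$, $v_j^*(\xi)=N_j^2$, and $w_j^*(\xi)=N_j$ for all $j\geq1$. Since $p(s)=0$, (i) also gives $p'\rho(s)=0$. Thus $\xi\in L$, which is \eqref{eq:L}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undecidable}]
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{M}, there is an integer polynomial $P(Y,X_1,\ldots,X_m)$ such that the set of $n\in\N$ for which $P(n,X_1,\ldots,X_m)$ has an integer zero is not computable. Substitute $X_k=A_k-B_k$, and write the result as $\sum_\mu c_\mu(n)\mu$. Here $\mu$ ranges over a fixed finite set of monomials in the $A_k$ and $B_k$, which we take to be closed under divisors and to contain every variable.

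Introduce an unknown $N_\mu$ for each $\mu$, including the constant monomial $\mathbf1$. For each $\mu$ of degree at least $2$, fix a factorization $\mu=\mu'\mu''$ into monomials of smaller degree, and introduce a further unknown $N_{\mu^+}$. Consider the equations
\begin{gather*}
N_{\mathbf1}=N_{\mathbf1}^2,\qquad\sum_\mu c_\mu(n)N_\mu=0,\\
N_{\mu^+}=N_{\mu'}+N_{\mu''},\qquad N_{\mu^+}^2=N_{\mu'}^2+N_{\mu''}^2+2N_\mu.
\end{gather*}
A solution in nonzero integers has $N_{\mathbf1}=1$ and $N_\mu=N_{\mu'}N_{\mu''}$, so it gives an integer zero of $P(n,\cdot)$. Conversely, an integer zero can be written with all $A_k$ and $B_k$ positive, and it then gives a solution in positive integers.

The number $d$ of unknowns does not depend on $n$. The equations are homogeneous and linear in the unknowns and their squares. They are therefore equivalent to \eqref{eq:L} for a subgroup $L_n$ which is the kernel of an integer matrix computable from $n$. In particular $L_n$ is a direct summand. By Lemma \ref{lem:dioph}, $P(n,\cdot)$ has an integer zero if and only if $G(\bU)\into G(\bU_{L_n})$.

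Let $H$ be a copy of $G(\bU)$ in $F$. From $n$ we can compute bases of the groups $V_i'$, and hence the finite generating set of $G(\bU_{L_n})$ listed at the end of section \ref{sec:groups}. The embeddings in Lemma \ref{lem:inF} are explicit, so we can compute a finite subset of $F$ which generates a copy of $G(\bU_{L_n})$. An algorithm as in the statement would therefore decide a noncomputable set.
\end{proof}

In the proof of Theorem \ref{thm:undecidable} the integers $N_j$ must be allowed to be large, whereas an isomorphism between two of our groups has $N_j=\pm1$. So the argument does not address the following question.

\begin{problem}
Is there an algorithm which decides whether two finite subsets of $F$ generate isomorphic groups?
\end{problem}

\end{document}
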